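\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\title[The separation properties]{The separation properties for orbit closures\\ in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SP}[1]{\textup{(SP$_{#1}$)}}
\newcommand{\WSP}[1]{\textup{(WSP$_{#1}$)}}
\newcommand{\SSP}[1]{\textup{(SSP$_{#1}$)}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{abstract}
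A subset $X$ of a vector space has the separation property in codimension $r$ if every linear subspace of codimension $r$ is spanned by the points of $X$ lying in it. We prove that the closure of a toric orbit has this property exactly when its weights are $r$-neighborly. More generally, we decide the separation property and its weak and strong versions, in every codimension and every characteristic, for the orbit closure of any sum of highest vectors of a reductive group. This extends the criteria of Chuvashova and of Kraft and Wallach, which concern $r=1$.

For $r=1$ and characteristic zero we also decide the ordinary and the strong property for all spherical orbit closures. Finally, we answer Chuvashova's question on semiinvariant linear functions.
\end{abstract}

\maketitle

\section{Introduction}

1. Let $V$ be a finite-dimensional vector space over an algebraically closed field $k$, and let $X\subset V$ be an orbit closure. We ask when linear subspaces of $V$ can be recovered from their intersections with $X$. Throughout, $1\le r<\dim V$, and subspaces are linear unless they are called affine.

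\begin{definition}
A subset $X\subset V$ has the {\it separation property in codimension $r$}, written \SP{r}, if every subspace $L$ of codimension $r$ is spanned by $L\cap X$. It has the {\it weak separation property} \WSP{r} if $L\cap X\ne L'\cap X$ for any two distinct subspaces $L,L'$ of codimension $r$. A closed cone $X$ has the {\it strong separation property} \SSP{r} if $\dim (M\cap X)=\dim X-r-1$ for every subspace $M$ of codimension $r+1$.
\end{definition}

For $r=1$ these are the properties (SP), (WSP) and (SSP), studied by Kraft and Wallach in response to a question of Jantzen on minimal nilpotent orbits. The following two theorems are the closest earlier results. We use the numbering of the arXiv version of \cite{Ch}.

\begin{known}[{\cite[Th.~1]{KW}}]
Let $X$ be the orbit closure of a highest vector in a Weyl module $V(\lambda)$ of a semisimple group. Then \SSP{1} holds if and only if $\lambda$ is fundamental, \SP{1} if and only if all numerical marks of $\lambda$ are at most $1$, and \WSP{1} if and only if they are at most $2$.
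\end{known}

\begin{known}[{\cite[Th.~3--5]{Ch}}]
Let a torus $T$ act on $k^n$ with weights $\chi_1,\dots,\chi_n$ generating a cone $K$, and let $X=\overline{T(1,\dots,1)}$.

\noindent (1) \SP{1} holds if and only if $K$ is strictly convex and the $\chi_i$ span pairwise distinct edges of $K$.

\noindent (2) \WSP{1} holds if and only if $K$ is strictly convex and the relative interior of each face of $K$ contains $\chi_i$ for at most one $i$.

\noindent (3) If $X$ is a cone, \SSP{1} holds if and only if $X=k^n$.
\end{known}

Baur \cite{Ba} decided \SP{1} for $SL_2$-orbits of binary forms. Subspaces spanned by matrices of small rank occur in the theory of reflexive operator spaces; see \cite{LP}.

\medskip

2. Chuvashova regards her theorem as a first step from the theorem of Kraft and Wallach toward reducible representations of reductive groups. We carry out this extension for all sums of highest vectors, and we do so for all $r$. The first result concerns a torus.

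\begin{definition}
Characters $\chi_1,\dots,\chi_n$ of $T$ are {\it $r$-neighborly} if for every $S\subset\{1,\dots,n\}$ with $0\le |S|\le r$ there is a one-parameter subgroup $\ga$ of $T$ with $\la\ga,\chi_i\ra=0$ for $i\in S$ and $\la\ga,\chi_j\ra>0$ for $j\notin S$.
\end{definition}

For $r=1$ this is the condition in part (1) of Chuvashova's theorem.

\begin{theorem}\label{toric}
For $X=\overline{T(1,\dots,1)}\subset k^n$ the following conditions are equivalent:

\noindent (1) $X$ satisfies \SP{r};

\noindent (2) $X$ meets every affine subspace of codimension $r+1$;

\noindent (3) the weights $\chi_1,\dots,\chi_n$ are $r$-neighborly.

\noindent If $r\ge2$, they are also equivalent to \WSP{r}.
\end{theorem}

Now let $G$ be a connected reductive group with a maximal torus $T$ and a Borel subgroup $B\supset T$. The {\it marks} of a weight $\mu$ are the numbers $\la\mu,\al^\vee\ra$, where $\al$ is a simple root. For a dominant weight $\lambda$, let $\supp\lambda$ be the set of simple roots with positive mark.

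\begin{definition}
The {\it stem} of a dominant weight $\lambda$ is the following sequence $\mu_1=\lambda,\mu_2,\dots,\mu_s$. If $\mu_t$ has exactly one positive mark, say at $\al_t$, and this mark is $1$, then $\mu_{t+1}=\mu_t-\al_t$. Otherwise the sequence stops. Put
$$
\rho(\lambda)=\begin{cases}
\infty&\text{if $\mu_s$ has no positive mark,}\\
2s+1&\text{if some mark of $\mu_s$ is at least $2$,}\\
2s+2&\text{otherwise.}
\end{cases}
$$
\end{definition}

Thus $\rho(\lambda)=\infty$ if all marks of $\lambda$ vanish, and $\rho(\lambda)=3$ if some mark is at least $2$. If all marks are at most $1$ and at least two are nonzero, then $\rho(\lambda)=4$. In the remaining case $\lambda$ has the marks of a fundamental weight $\omega_i$ of one component of the Dynkin diagram. Running the definition gives the following values, in Bourbaki's numbering. All weights $\omega_i$ not listed have $\rho=6$.
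$$
\begin{array}{l|l}
A_l&\rho(\omega_1)=\rho(\omega_l)=\infty\\
B_l\ (l\ge3)&\rho(\omega_1)=2l+1,\quad\rho(\omega_{l-1})=5,\quad\rho(\omega_l)=8\\
C_l\ (l\ge2)&\rho(\omega_1)=\infty,\quad\rho(\omega_l)=5\\
D_l\ (l\ge4)&\rho(\omega_1)=2l,\quad\rho(\omega_{l-1})=\rho(\omega_l)=8\\
E_l&\rho(\omega_1)=10,\quad\rho(\omega_2)=8,\quad\rho(\omega_l)=2l-2\\
F_4&\rho(\omega_1)=7,\quad\rho(\omega_2)=5,\quad\rho(\omega_4)=10\\
G_2&\rho(\omega_1)=7,\quad\rho(\omega_2)=5
\end{array}
$$

Given dominant weights $\lambda_1,\dots,\lambda_n$, let $d_{ij}$ be the least number of edges in a path from $\supp\lambda_i$ to $\supp\lambda_j$ in the Dynkin diagram. It is $0$ if the supports meet and $\infty$ if there is no path. Put
$$\rho=\min\bigl(\{\rho(\lambda_i)\}\cup\{2d_{ij}+4: i\ne j\}\bigr).$$

\begin{theorem}\label{main}
Let $V=V(\lambda_1)\oplus\dots\oplus V(\lambda_n)$ be a sum of Weyl modules with highest vectors $v_i$, and let $X=\overline{G(v_1+\dots+v_n)}$.

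\noindent (1) $X$ satisfies \SP{r} if and only if $\lambda_1,\dots,\lambda_n$ are $r$-neighborly and $\rho\ge2r+2$.

\noindent (2) If $X$ is a cone, it satisfies \SSP{r} if and only if $\lambda_1,\dots,\lambda_n$ are linearly independent and $\rho\ge2r+3$.

\noindent (3) For $r\ge2$, $X$ satisfies \WSP{r} if and only if $\lambda_1,\dots,\lambda_n$ are $r$-neighborly, $\rho\ge2r+1$, and no $\supp\lambda_i$ contains the long simple root of a component of type $G_2$.

\noindent (4) $X$ satisfies \WSP{1} if and only if the cone generated by the $\lambda_i$ is strictly convex, the relative interior of each of its faces contains $\lambda_i$ for at most one $i$, and all marks of all $\lambda_i$ are at most $2$.
\end{theorem}

These are the varieties introduced by Vinberg and Popov \cite{VP}. For $r=1$, the cases $n=1$ and $G=T$ give the two theorems quoted above.

\begin{example}
Jantzen's question now has an answer in every codimension. Let ${\rm char}\,k=0$. The largest $r$ for which the minimal nilpotent orbit satisfies \SP{r} is $1$ for $\mathfrak{sl}_N$ $(N\ge3)$, $\mathfrak{so}_7$ and $G_2$. It is $2$ for $\mathfrak{so}_N$ $(N\ge8)$ and $F_4$, and it is $3,4,6$ for $E_6,E_7,E_8$.
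\end{example}

For $r=1$ we can go further. Let ${\rm char}\,k=0$, and let $X=\overline{Gv}$ span $V$ and be {\it spherical}, that is, contain a dense $B$-orbit. Let $f_1,\dots,f_n$ be the highest vectors of $V^*\subset k[X]$. Their weights $\chi_1,\dots,\chi_n$ are distinct. On the normalization $\widetilde X$, let $\D_i$ be the set of prime divisors on which $f_i$ vanishes. For a simple root $\al$, let $\D(\al)$ be the set of $B$-invariant prime divisors that are not invariant under the minimal parabolic subgroup $P_\al$. Let $\nu(i,\al)$ be the number of divisors in $\D(\al)$ along which $f_i$ has a simple zero. All of this can be read from the colored cone of $\widetilde X$ and the weights $\chi_i$.

\begin{theorem}\label{spher}
(1) $X$ satisfies \SP{1} if and only if $\D_i\not\subset\D_j$ for $i\ne j$ and, whenever $\la\chi_i,\al^\vee\ra>0$,
$$\nu(i,\al)\ge\begin{cases}2&\text{if }\chi_i-\al\in\{\chi_1,\dots,\chi_n\},\\ 1&\text{otherwise.}\end{cases}$$

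\noindent (2) If $X$ is a cone, it satisfies \SSP{1} if and only if the sets $\D_i$ are pairwise disjoint and, whenever $\la\chi_i,\al^\vee\ra>0$, we have $\nu(i,\al)=|\D_i|$ and $\chi_i-\al\notin\{\chi_1,\dots,\chi_n\}$.
\end{theorem}

For general spherical varieties we do not settle the weak property or the case $r\ge2$.

Chuvashova \cite[Sec.~6]{Ch} asked whether a failure of (WSP), or of (SSP), for a closed irreducible $T$-invariant variety always occurs on a pair of semiinvariant linear functions. The answer is yes for (SSP) and no for (WSP); see Proposition~\ref{fixed} and Example~\ref{counter}.

The idea of reducing to a fixed point comes from \cite{Ch}. There it rests on the fact that all hyperplane sections have the same dimension. This breaks down for $r\ge2$, since every toric cone other than $V$ has a section of codimension $2$ of excess dimension. We therefore apply the fixed point theorem to another condition, which concerns one small subvariety of $X$ and is open whatever the dimension of the section.

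\section{Linear sections}

\begin{lemma}\label{impl}
(1) \SP{r} implies \WSP{r}. If $r\ge2$, then \WSP{r} implies \SP{r-1}.

\noindent (2) \SSP{r} implies \SP{r} and, if $r\ge2$, \SSP{r-1}.

\noindent (3) Let $\pi:V\to V'$ be a linear surjection and $r<\dim V'$. If $X$ satisfies \SP{r} or \WSP{r}, then so does $\pi(X)$.
\end{lemma}

\begin{proof}
(1) The first claim is clear. Suppose that $\codim L_0=r-1$ and that $L_0\cap X$ lies in a hyperplane $N$ of $L_0$. Choose a hyperplane $N'$ of $N$. Every hyperplane $L\ne N$ of $L_0$ containing $N'$ has $L\cap X=N'\cap X$, so \WSP{r} fails.

(2) A hyperplane lowers the dimension of a closed cone by at most one. Hence, if $M$ is a hyperplane in a subspace $L$ of codimension $r$, the equality $\dim (M\cap X)=\dim X-r-1$ forces $\dim (L\cap X)=\dim X-r$. In particular $L\cap X\not\subset M$.

(3) We have $\pi(\pi^{-1}(L)\cap X)=L\cap\pi(X)$.
\end{proof}

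\begin{lemma}\label{obst}
Let $p_1,\dots,p_s,q_1,\dots,q_l\in V^*$ be linearly independent, with $s,l\ge1$. Suppose that $p_1=\dots=p_s=0$ implies $q_1\cdots q_l=0$ on $X$. Then \SP{s+l-1} fails. If $l\ge2$, then \WSP{s+l-1} fails. If $X$ is a closed cone, then \SSP{s} fails.
\end{lemma}

\begin{proof}
Let $N=\{p_1=\dots=p_s=0\}$. For $l=1$ the first claim is clear. For $l\ge2$ and $c\in k^*$, the subspaces $N\cap\{cq_1=q_2=\dots=q_l\}$ are distinct and have codimension $s+l-1$. They all meet $X$ in $X\cap N\cap\{q_1=\dots=q_l=0\}$. Finally, if $X$ is a closed cone, then $X\cap N$ has dimension at least $\dim X-s$ and is the union of the sets $X\cap N\cap\{q_j=0\}$.
\end{proof}

\section{The case of an invariant subvariety}

Let a connected solvable group $H$ act linearly on $V$, and let $X\subset V$ be closed and $H$-invariant. We use Borel's theorem in the following form: an invariant open subset of a projective $H$-variety that contains all fixed points is the whole variety.

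\begin{definition}
A subspace $M\subset V$ of codimension $m$ is {\it transversal} if there is a morphism $\phi:k^m\to X$ such that $\phi(0)=0$ and $0$ is an isolated point of $\phi^{-1}(M)$.
\end{definition}

\begin{proposition}\label{trans}
(1) The transversal subspaces of codimension $m$ form an $H$-invariant open subset of the Grassmannian. Hence they are all transversal if the $H$-invariant ones are.

\noindent (2) If a hyperplane $M$ of a subspace $L$ is transversal, then $L\cap X\not\subset M$.

\noindent (3) Suppose that all subspaces of codimension $m$ are transversal and that a one-parameter subgroup $\ga$ of $H$ has only positive weights on $V$. Then $X$ meets every affine subspace of codimension $m$.
\end{proposition}

\begin{proof}
(1) Fix $\phi$ and project the variety $\{(M,y):\phi(y)\in M\}$ to the Grassmannian. The local dimension of the fiber is upper semicontinuous along the section $M\mapsto(M,0)$. This gives openness, and invariance is clear.

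(2) The set $\phi^{-1}(L)\subset k^m$ is given by $m-1$ equations, so it has positive dimension at $0$. The set $\phi^{-1}(M)$ does not.

(3) Consider an affine subspace $e+M$. The map $t\mapsto M_t=\ga(t)M$ extends to $t=0$, and $\ga(t)e$ extends by the value $0$. Choose $\phi$ for $M_0$ and put
$$Z=\{(t,y)\in k\times k^m:\phi(y)-\ga(t)e\in M_t\}.$$
This set contains $(0,0)$ and is locally given by $m$ equations, so it has positive dimension at $(0,0)$. But $(0,0)$ is isolated in $Z\cap\{t=0\}$. Hence some $(t,y)\in Z$ has $t\ne0$, and then $\ga(t)^{-1}\phi(y)\in X\cap(e+M)$.
\end{proof}

Part (1) of the next statement is a version of \cite[Th.~2 and Prop.~3]{Ch} for solvable groups.

\begin{proposition}\label{fixed}
(1) Let $X$ be irreducible and span $V$. If \SP{1} fails, there is an $H$-invariant flag $\la f\ra\subsetneq\la f,g\ra$ in $V^*$, with $f\ne0$, such that $f=0$ implies $g=0$ on $X$.

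\noindent (2) If $X$ is a cone and \SSP{r} fails, it fails on an $H$-invariant subspace.
\end{proposition}

\begin{proof}
(1) Let $\Phi$ be the variety of all flags $\la f\ra\subsetneq\la f,g\ra$. The subscheme $\{f(x)=0\}$ of $\Phi\times X$ is locally given by one equation, which is a nonzerodivisor on each fiber over $\Phi$. So it is flat over $\Phi$, and its projection to $\Phi$ is open. The image of its open subset $\{g(x)\ne0\}$ is the set of flags on which \SP{1} holds. Now apply Borel's theorem.

(2) The function $M\mapsto\dim(M\cap X)=\dim_0(M\cap X)$ is upper semicontinuous, so Borel's theorem applies again.
\end{proof}

For a torus, part (2) answers Chuvashova's question on (SSP). Her question on (WSP) has a negative answer.

\begin{example}\label{counter}
Let ${\rm char}\,k\ne2,3$, and let $X\subset k^7$ be the image of the map that sends $(x,u,z)$ to
$$\bigl(x^3,\ x^2u,\ x(3xz-u^2),\ u(2xz-u^2),\ z(3xz-u^2),\ uz^2,\ z^3\bigr).$$
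These cubics vanish simultaneously only at the origin, so $X$ is a closed irreducible cone. The action $(x,u,z)\mapsto(t^{-1}x,u,tz)$ makes $X$ invariant under $k^*$, acting on $k^7$ with weights $-3,\dots,3$. The semiinvariant linear functions are therefore the multiples of the coordinates $y_1,\dots,y_7$, and no two coordinates have the same zeros on $X$. On the other hand, with $w=x+z$,
$$\sum_i y_i=(w+u)^2(w-u),\qquad \sum_i(-1)^{i-1}y_i=(w+u)(w-u)^2 .$$
These two linearly independent functions have the same zeros on $X$, so (WSP) fails.
\end{example}

\section{The closure of a toric orbit in a vector space}

Let $X=\overline{T(1,\dots,1)}\subset k^n$. We write $k^S$ for the coordinate subspace indexed by $S$.

\begin{lemma}\label{param}
Let the weights be $r$-neighborly and $1\le|S|\le r+1$. There is a morphism $\phi_S:k^S\to X$ such that $\phi_S(0)=0$ and, for each $i\in S$, the $i$-th coordinate of $\phi_S(y)$ is a positive power of $y_i$. If $|S|\le r$, then $k^S\subset X$.
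\end{lemma}

\begin{proof}
For $i\in S$, let $\ga_i$ be the one-parameter subgroup given by neighborliness for $S\setminus\{i\}$. Put $\phi_S(y)=\prod_{i\in S}\ga_i(y_i)\cdot(1,\dots,1)$. Its coordinates are nonconstant monomials with nonnegative exponents, and those indexed by $S$ have the stated form. If $|S|\le r$, take $\ga$ for $S$ itself. The points $\lim_{t\to0}\ga(t)\phi_S(y)$ then fill $k^S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
$(3)\Rightarrow(2)$. The weights are distinct, so an invariant subspace of codimension $r+1$ has the form $\{x_i=0:i\in S\}$. It is transversal by Lemma~\ref{param}. Neighborliness for $S=\varnothing$ gives a one-parameter subgroup with positive weights. Now apply Proposition~\ref{trans}(1),(3).

$(2)\Rightarrow(1)$. If $M$ is a hyperplane in $L$ and $e\in L\setminus M$, then $e+M$ contains a point of $L\cap X$ outside $M$.

$(1)\Rightarrow(3)$. Suppose that neighborliness fails for $S$. By Gordan's alternative, applied modulo the span of $\{\chi_i:i\in S\}$, there is an integral relation
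$$\sum_{i\in S}a_i\chi_i=\sum_{j\notin S}b_j\chi_j$$
with all $b_j\ge0$ and some $b_{j_0}>0$. Move the terms with $a_i<0$ to the right. The resulting binomial equation shows that $x_{j_0}=0$ implies $\prod_{i\in S}x_i=0$ on $X$. This stays true when $S$ is enlarged to an $r$-element set not containing $j_0$. By Lemma~\ref{obst}, \SP{r} fails, and so does \WSP{r} if $r\ge2$. Together with Lemma~\ref{impl}(1), this also proves the last assertion.
\end{proof}

\begin{corollary}
If $X\ne k^n$ satisfies \SP{r}, then $\dim X\ge2r+1$. Equality is attained for every $n\ge2r+2$.
\end{corollary}

\begin{proof}
A minimal linear relation among the weights has at most $\dim X+1$ terms. By neighborliness it has at least $r+1$ terms of each sign. For equality take the weights $\chi_j=(1,j,\dots,j^{2r})$ of a cyclic polytope. The coefficients of $\prod_{i\in S}(t-i)^2$ give the required one-parameter subgroups.
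\end{proof}

\section{Stems in Weyl modules}

Let $B^-$ be the Borel subgroup opposite to $B$, with unipotent radical $U^-$. For a set $\Pi$ of simple roots, let $G_\Pi$ be generated by the root subgroups of $\pm\al$, $\al\in\Pi$.

We use two standard facts about the Weyl module $V(\lambda)$ with highest vector $v$; see \cite[II.1, II.2, II.5]{Ja}. It is generated from $v$ by the divided powers $F_\al^{(c)}$ of the negative simple root vectors. Its weight multiplicities are the same as in characteristic zero.

The weights in the Weyl orbit of $\lambda$ are called {\it extremal}. If $\mu$ is extremal and $c\ge1$, then $\mu-c\al$ is a weight exactly when $c\le\la\mu,\al^\vee\ra$, and it is extremal only in the case of equality. The {\it depth} of a weight $\mu$ is the height of $\lambda-\mu$. If $g\in B^-wB$, then $gv\in U^-e$ for a nonzero vector $e$ of weight $w\lambda$. In particular, $e$ is the component of $gv$ of least depth.

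Let $\mu_1,\dots,\mu_s$ be the stem of $\lambda$. These weights are extremal; choose weight vectors $e_1=v,e_2,\dots,e_s$ for them.

\begin{lemma}\label{stem}
(1) For $t\le s$, the component of $V(\lambda)$ of depth $t-1$ is $ke_t$, and $e_t$ generates the sum of the components of depth $\ge t-1$ as a $B^-$-module. The sum of the components of depth $\ge s$ is generated by the vectors
$$F_\al^{(c)}e_s,\qquad 1\le c\le\la\mu_s,\al^\vee\ra.$$
Each of these vectors spans a nonzero weight space.

\noindent (2) Let $M$ be a $B^-$-submodule of codimension $m$. If $m\le s$, then $M$ is the sum of the components of depth $\ge m$. If $m=s+1$, then $M$ has a complement $\la e_1,\dots,e_s,F_\al^{(c)}e_s\ra$ with $\al,c$ as in (1).
\end{lemma}

\begin{proof}
For $t<s$, the only operator $F_\al^{(c)}$ with $c\ge1$ that does not kill $e_t$ is $F_{\al_t}$. So a nonzero monomial in these operators, applied to $v$, passes through $e_1,e_2,\dots$ in order. This gives (1).

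If $M$ contains some $e_t$, take the least such $t$. Then $M$ is the sum of the components of depth $\ge t-1$. Otherwise $M$ lies in the sum of the components of depth $\ge s$. It then either equals this sum or omits one of its generators. This gives (2).
\end{proof}

A {\it chain subspace} of $V(\lambda)$ is either $\la e_1,\dots,e_m\ra$ with $1\le m\le s$, or $\la e_1,\dots,e_s,F_{\al_s}e_s\ra$, where $\al_s$ is any simple root with $\la\mu_s,\al_s^\vee\ra=1$. To a chain subspace of dimension $m$ we attach the set $\Pi=\{\al_1,\dots,\al_{m-1}\}$. Chain subspaces are examples of the linear spaces on flag varieties studied in \cite{LM}.

\begin{lemma}\label{chain}
(1) A simple root at which $\mu_t$ has a positive mark lies at distance at most $t-1$ from $\supp\lambda$.

\noindent (2) A chain subspace $W$ is contained in $k\cdot G_\Pi v$.
\end{lemma}

\begin{proof}
(1) Such a root belongs to $\supp\lambda$ or is adjacent to one of $\al_1,\dots,\al_{t-1}$. Use induction.

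(2) By Lemma~\ref{stem}(1), $W$ is $B$-invariant. Its lowest weight is $w\lambda$, where $w=s_{\al_{m-1}}\cdots s_{\al_1}$. Each reflection lowers the weight, so $w$ has length $m-1$ and is the shortest element giving this weight. The corresponding Schubert cell in the closed orbit $G_\Pi[v]$ has dimension $m-1$ and lies in $\PP(W)$. It is therefore dense in $\PP(W)$.
\end{proof}

\begin{lemma}\label{string}
Let $a=\la\mu_s,\al^\vee\ra\ge2$, and let $x\in k\cdot Gv$ have no components of depth less than $s-1$. Let $q_c$ be the coefficient of $F_\al^{(c)}e_s$ in $x$, for $0\le c\le a$. Then $q_c=\xi^{a-c}\eta^c$ for some $\xi,\eta\in k$.
\end{lemma}

\begin{proof}
We may assume that $x=ue$, with $u\in U^-$ and $e$ of extremal weight $\mu$. By Lemma~\ref{stem}(1), $\mu\le\mu_s$. If some $q_c$ is nonzero, then also $\mu\ge\mu_s-c\al$. Hence $\mu$ is $\mu_s$ or $\mu_s-a\al$. In the second case only $q_a$ is nonzero. In the first case $q_c=q_0\tau^c$, where $\tau$ is the coordinate of $u$ along the root $-\al$.
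\end{proof}

\section{The closure of the orbit of a sum of highest vectors}

We keep the notation of Theorem~\ref{main}. Put $v=v_1+\dots+v_n$ and $Y=\overline{Tv}\subset\la v_1,\dots,v_n\ra=k^n$. Since $Y$ is closed and $B$-invariant, $X=GY$. Thus the points of $X$ have the form
$$x=(y_1gv_1,\dots,y_ngv_n),\qquad y\in Y,\ g\in G.$$
Let $f_i(x)$ be the coefficient of $v_i$ in $x$, and put $\pr=(f_1,\dots,f_n)$. Then $\pr(X)=Y$, because $\pr$ is the identity on $Y$ and maps the dense subset $U^-Tv$ of $X$ into $Y$.

Let $H=B^-\times T$, where the second factor acts on $V(\lambda_i)$ by the scalar $\lambda_i$. This group preserves $X$. If the $\lambda_i$ are distinct, every $H$-invariant subspace has the form $M=\bigoplus M_i$, with $B^-$-submodules $M_i\subset V(\lambda_i)$. We write $m_i$ for the codimension of $M_i$ in $V(\lambda_i)$.

\begin{lemma}\label{neg}
(1) If $\rho=2s+1$, then \SP{s} fails.

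\noindent (2) If $\rho=2s+2$, then \WSP{s+1} fails, and so does \SSP{s} if $X$ is a cone.

\noindent (3) If some $\lambda_i$ has a stem of length $s$ whose last weight has a mark at least $3$, then \WSP{s} fails.
\end{lemma}

\begin{proof}
For the weight $\lambda_i$ under consideration, let $p_t\in V^*$ be the coefficient of $e_t\in V(\lambda_i)$.

(1), (3). Apply Lemma~\ref{string}, in which $q_0=p_s$. On $X\cap\{p_1=\dots=p_{s-1}=0\}$, the equation $p_s=0$ implies $q_1=0$. This proves (1). If $a\ge3$, then $q_1$ and $q_2$ have the same zeros on this set. This proves (3).

(2) By Lemma~\ref{obst}, it suffices to find $q,q'$ such that $p_1=\dots=p_s=0$ implies $qq'=0$ on $X$, with all these functions linearly independent.

Suppose first that $\rho=\rho(\lambda_i)$ for some $i$. Then $\mu_s$ has mark $1$ at two roots $\al,\al'$. Take for $q,q'$ the coefficients of $F_\al e_s$ and $F_{\al'}e_s$. They have the required property, since the component of least depth of $gv_i$ is a weight vector.

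Otherwise $\rho=2d_{ij}+4<\rho(\lambda_i)$ for some $i\ne j$, and $s=d_{ij}+1$. Let $\beta_1,\dots,\beta_s$ be a shortest path from $\supp\lambda_i$ to $\supp\lambda_j$. Then $\lambda_i-\beta_1-\dots-\beta_s$ is a weight of $V(\lambda_i)$ of depth $s$. Since $\rho(\lambda_i)>2s+2$, Lemma~\ref{stem}(1) shows that it is the weight $\mu_{s+1}$ of the stem. Take $q=p_{s+1}$ and $q'=f_j$.

Suppose that $p_1=\dots=p_s=0$ and $qq'\ne0$ at a point given by $g\in B^-wB$. Then $w\lambda_i=\mu_{s+1}$ and $w\lambda_j=\lambda_j$. The second equality means that $w$ is a product of simple reflections outside $\supp\lambda_j$. So $\lambda_i-w\lambda_i$ does not involve $\beta_s$, which contradicts the first equality.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
The bounds on $\rho$ follow from Lemmas~\ref{impl} and~\ref{neg}(1),(2). Lemma~\ref{neg}(3) with $s=1$ gives the bound on the marks in part (4). In part (3) we have $\rho\ge5$, so a weight whose support contains the long root of $G_2$ has the marks of $\omega_2$. Its stem has length $2$ and ends in a weight with a mark $3$. Hence \WSP{2} fails, and with it every \WSP{r}, $r\ge2$.

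It remains to obtain the conditions on the family $\lambda_1,\dots,\lambda_n$. If $n=1$, they hold because $\dim V\ge2$ forces $\lambda_1\ne0$. Let $n\ge2$.

If $r<n$, apply Lemma~\ref{impl}(3) to $\pr$. The conditions in parts (1) and (3) then follow from Theorem~\ref{toric}, and those in part (4) from \cite[Th.~4]{Ch}. If $r\ge n$, then \WSP{r} implies \SP{n-1}. So the family is $(n-1)$-neighborly, and hence $r$-neighborly.

Finally, let $X$ be a cone. A linear relation among the $\lambda_i$ gives an equality on $X$ between two monomials in disjoint sets of the $f_i$. Neither monomial is constant, since $0\in X$. By Lemma~\ref{obst}, \SSP{1} fails.
\end{proof}

The proof of sufficiency needs two more lemmas.

\begin{lemma}\label{comm}
For $i\in S$, let $W_i\subset V(\lambda_i)$ be a chain subspace with root set $\Pi_i$. Suppose that $\dim W_i+\dim W_j\le d_{ij}+2$ for distinct $i,j\in S$. Then the groups $G_{\Pi_i}$ commute with one another, and $G_{\Pi_i}$ fixes $v_j$ for $j\in S\setminus\{i\}$. Consequently $\bigoplus_{i\in S}W_i\subset G\cdot k^S$.
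\end{lemma}

\begin{proof}
By Lemma~\ref{chain}(1), $\Pi_i$ lies within distance $\dim W_i-2$ of $\supp\lambda_i$. Its distance from $\supp\lambda_j$ is therefore at least $d_{ij}+2-\dim W_i\ge1$, and its distance from $\Pi_j$ is at least $2$. This gives the first two claims. For $g=\prod g_i$ with $g_i\in G_{\Pi_i}$, we get $g\sum y_iv_i=\sum y_ig_iv_i$. Now apply Lemma~\ref{chain}(2).
\end{proof}

\begin{lemma}\label{alt}
Let $\lambda_1,\dots,\lambda_n$ be $r$-neighborly and $\rho\ge2r+1$. Let $M$ be an $H$-invariant subspace of codimension $r+1$. Then $M$ is transversal, or there is an $i$ with $\rho(\lambda_i)=2r+1$ such that $M$ has a complement
$$\la e_1,\dots,e_r,F_\al^{(c)}e_r\ra\subset V(\lambda_i),\qquad \la\mu_r,\al^\vee\ra\ge2 .$$
\end{lemma}

\begin{proof}
Put $S=\{i:m_i>0\}$. If all $m_i\le1$, then $M=\{f_i=0:i\in S\}$. This subspace is transversal by means of the map $\phi_S:k^S\to Y$ of Lemma~\ref{param}.

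Otherwise $|S|\le r$, so $k^S\subset Y$. For each $i$, either the stem of $\lambda_i$ has length at least $r$, or its vectors span $V(\lambda_i)$. By Lemma~\ref{stem}(2), either the second alternative of the statement holds, or each $M_i$ with $i\in S$ has a chain subspace $W_i$ as a complement.

In the latter case, the inequality $2d_{ij}+4\ge2r+1$ gives $m_i+m_j\le r+1\le d_{ij}+2$. By Lemma~\ref{comm}, the complement $\bigoplus W_i$ of $M$ lies in $X$. So $M$ is transversal.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
{\bf Part (1).} If $\rho\ge2r+2$, the second alternative of Lemma~\ref{alt} cannot occur. Proposition~\ref{trans}(1),(2) gives \SP{r}.

\medskip\noindent{\bf Part (2).} Put $m=r+1$. Since the weights are linearly independent, $Y=k^n$. By Proposition~\ref{fixed}(2), it suffices to prove that $\codim_X(M\cap X)\ge m$ for an $H$-invariant subspace $M$ of codimension $m$. The inequality $\rho\ge2m+1$ shows that $d_{ij}\ge m-1$ and that $m_i$ is at most the length of the stem of $\lambda_i$. Thus $M_i$ is the sum of the components of depth $\ge m_i$.

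For $J\subset\{1,\dots,n\}$, let $X_J$ be the set of points of $X$ whose nonzero components are indexed exactly by $J$. Let $P_J$ be the common stabilizer of the lines $kv_i$, $i\in J$, and put $P=P_{\{1,\dots,n\}}$. Then $\dim X_J=|J|+\dim G/P_J$, so
$$\codim_XX_J=n-|J|+\dim P_J/P .$$
Take $W_i=\la e_1,\dots,e_{m_i}\ra$ if $i\notin J$ and $m_i>0$, and $W_i=kv_i$ otherwise. Then $\dim W_i+\dim W_j\le m+1\le d_{ij}+2$. By Lemmas~\ref{comm} and~\ref{chain}(2), the group $\prod G_{\Pi_i}$ lies in $P_J$, and its orbit through $([v_1],\dots,[v_n])$ contains $\prod\PP(W_i)$. Hence
\begin{equation}\label{first}
\codim_XX_J\ge\sum_{i\notin J}m_i .
\end{equation}

The codimension of $M\cap X_J$ in $X_J$ equals that of $\{g:gv_i\in M_i\text{ for }i\in J\}$ in $G$. This set is the union of the cells $B^-wB$ for which $w\lambda_i$ has depth $\ge m_i$ for all $i\in J$. Such a cell has codimension $\ell(w)$.

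Apply a reduced word for $w$ to $\lambda_i$, one letter at a time from the right. Each letter fixes or lowers the weight, so the weight leaves $\mu_1,\dots,\mu_{m_i}$ in turn. By Lemma~\ref{chain}(1), this uses $m_i$ letters within distance $m_i-1$ of $\supp\lambda_i$. For $i\ne j$ these sets of letters are disjoint, since $(m_i-1)+(m_j-1)\le m-2<d_{ij}$. Hence $\ell(w)\ge\sum_{i\in J}m_i$. Together with \eqref{first}, this gives $\codim_X(M\cap X_J)\ge m$ for every $J$.

\medskip\noindent{\bf Part (3).} Call a subspace $Q\subset V$ {\it quadratic} if $\dim Q=2r+1$ and $X$ contains the zero set $C$ of a quadratic form on $Q$ defining a smooth projective quadric.

We claim that every subspace $M$ of codimension $r+1$ is transversal or satisfies $M+Q=V$ for some quadratic $Q$. This condition is open and $H$-invariant. So we may assume that $M$ is $H$-invariant and that the second alternative of Lemma~\ref{alt} holds. The odd entries of the table, with $\omega_2$ of $G_2$ excluded, leave two possibilities for $\Pi=\{\al_1,\dots,\al_{r-1},\al\}$. Either $\Pi$ is of type $B_r$, or $r=3$ and $\Pi$ is of type $G_2$. In both cases $\lambda_i$ restricts to the first fundamental weight of $G_\Pi$.

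The $G_\Pi$-submodule $Q$ generated by $v_i$ is the corresponding Weyl module \cite[II.5.21]{Ja}. It has dimension $2r+1$ and contains the complement of $M$ found in Lemma~\ref{alt}. The orbit $G_\Pi[v_i]$ is a smooth quadric in $\PP(Q)$, and its cone lies in $X$ because $kv_i\subset Y$. This proves the claim.

Next, let $N\subset Q$ be a subspace of dimension at least $r+1$ that is not spanned by $Z=N\cap C$. The quadratic form restricts to $N$ as the square of a nonzero linear function, so $Z$ is a hyperplane in $N$. A subspace contained in $C$ has dimension at most $r$ and meets the radical of the polar form trivially. Therefore $\dim Z=r$ and $\dim N=r+1=\dim Z^\perp$. Since $N\subset Z^\perp$, we get $N=Z^\perp$. Thus $N$ is determined by $N\cap C$.

Now suppose that $L\cap X=L'\cap X$ for distinct subspaces $L,L'$ of codimension $r$. Choose a hyperplane $M$ of $L$ containing $L\cap L'$. Then $L\cap X\subset M$, so $M$ is not transversal by Proposition~\ref{trans}(2). Take a quadratic $Q$ with $M+Q=V$; then $\dim(M\cap Q)=r$. The subspaces $L\cap Q$ and $L'\cap Q$ have dimension at least $r+1$, and they meet $C$ in the same subset of $M\cap Q$. By the previous paragraph they coincide. Hence they lie in $M\cap Q$, which is too small to contain them.

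\medskip\noindent{\bf Part (4).} Let $\xi,\eta\in V^*$ be nonzero and have the same zeros on $X$. Put $\xi_i(g)=\xi(gv_i)$ and $\eta_i(g)=\eta(gv_i)$. For each $g$, the functions $\sum\xi_i(g)y_i$ and $\sum\eta_i(g)y_i$ have the same zeros on $Y$. The variety $Y$ spans $k^n$, and for $n\ge2$ it satisfies \WSP{1} by \cite[Th.~4]{Ch}. So these two functions differ by a nonzero factor. It follows that $\xi_i$ and $\eta_i$ have the same zeros, and that $\xi_i\eta_j=\xi_j\eta_i$.

If $\xi_i\ne0$, then $\xi_i$ and $\eta_i$ are proportional. This is the weak case of \cite[Th.~1]{KW}, and we recall why it holds. Both are sections of a line bundle on $G/B$ whose degree on each Schubert curve is a mark of $\lambda_i$, hence at most $2$. A prime divisor has nonnegative degree on all Schubert curves and positive degree on at least one. Take a component $D$ of the zero set and a Schubert curve on which $D$ has positive degree. If another component also has positive degree on this curve, then $D$ has multiplicity $1$. Otherwise its multiplicity is determined by the mark. So the two sections have the same divisor.

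Thus $\eta_i=c_i\xi_i$ for all $i$. The identities $\xi_i\eta_j=\xi_j\eta_i$ show that the $c_i$ can be taken equal. Hence $\eta$ is a multiple of $\xi$.
\end{proof}

\section{The closure of a spherical orbit}

We use the notation of Theorem~\ref{spher}. Let $E_\al,F_\al$ be the simple root vectors. For a $B$-invariant prime divisor $D$ on $\widetilde X$, write $\la D,\chi\ra$ for the order along $D$ of a $B$-semiinvariant rational function of weight $\chi$.

We need the following facts; see \cite[Sec.~1.4, 2]{Lu} or \cite[Sec.~30]{Ti}. The variety $\widetilde X$ has finitely many $B$-orbits. If a simple root $\al$ is the weight of a $B$-semiinvariant rational function, then one of two cases occurs:

\noindent (a) $\D(\al)=\{D^+,D^-\}$, with $\la D^\pm,\al\ra=1$, and $\la D,\al\ra\le0$ for every other $B$-invariant prime divisor $D$;

\noindent (b) $\D(\al)=\{D\}$, with $\la D,\cdot\,\ra=\la\,\cdot\,,\al^\vee\ra$.

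\begin{proof}[Proof of Theorem \ref{spher}]
By Proposition~\ref{fixed}, it suffices to test $B$-invariant flags $\la f\ra\subset\la f,g\ra$ in $V^*$, where $g$ may be taken to be a weight vector. We may assume that $f=f_i$. The flag violates \SP{1} exactly when $g$ vanishes on every divisor in $\D_i$. It violates \SSP{1} exactly when $g$ vanishes on some divisor in $\D_i$. The case $g=f_j$ gives the stated conditions on the sets $\D_i$.

If $g$ is not a highest vector, then $E_\al g$ is a nonzero multiple of $f_i$ for a unique simple root $\al$. This forces $a=\la\chi_i,\al^\vee\ra>0$. Up to a scalar,
$$g=F_\al f_i-cf_j ,$$
where $\chi_j=\chi_i-\al$, and the last term is absent if there is no such $j$. Conversely, each such $g$ gives an invariant flag.

The vector field $F_\al$ is tangent to a $B$-invariant prime divisor $D$ exactly when $D\notin\D(\al)$. Hence $\psi=F_\al f_i/f_i$ has simple poles along the divisors in $\D_i\cap\D(\al)$ and no other poles. So $F_\al f_i$ vanishes on all divisors in $\D_i$ except the $\nu(i,\al)$ divisors counted in the statement. This settles the case where $\chi_i-\al$ is none of the $\chi_j$. It also shows that both properties fail if $\nu(i,\al)=0$.

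It remains to consider the case $\chi_j=\chi_i-\al$ and $\nu(i,\al)\ge1$. Case (b) would give $a=1$ and $\la\chi_j,\al^\vee\ra=-1$, which is impossible. So (a) holds. The function $h=f_j/f_i$ has simple poles along $D^\pm$ and no other poles. In particular $D^\pm\in\D_i$, and $\psi$ has the same poles as $h$.

An element of $B$ changes $\psi/h$ by a multiple of $1/h$. So the restriction of $\psi/h$ to $D^\pm$ is $B$-invariant, and is therefore a constant $c^\pm$. We claim that $c^+\ne c^-$. Otherwise $\psi-c^+h$ would be regular on $\widetilde X$, with $E_\al(\psi-c^+h)=a$. But in a semisimple $G$-module a nonzero invariant is not in the image of $E_\al$.

Now $g=f_i(\psi-ch)$ vanishes on all divisors in $\D_i\setminus\{D^+,D^-\}$. It vanishes on $D^\pm$ exactly when $\la D^\pm,\chi_i\ra\ge2$ or $c=c^\pm$. Thus $c=c^+$ violates \SSP{1}. Some value of $c$ violates \SP{1} if and only if $\nu(i,\al)<2$.
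\end{proof}

\section{Orbit closures in a projective space}

A subvariety of $\PP(V)$ has one of the separation properties when its affine cone does. The cone over $\overline{G[v]}$ is the closure of the orbit of $v$ under $G\times k^*$. Passing to this group replaces $\lambda_i$ by $(\lambda_i,1)$ and does not change $\rho$.

The new weights are linearly independent exactly when the $\lambda_i$ are affinely independent. They are $r$-neighborly exactly when the $\lambda_i$ are the distinct vertices of an {\it $r$-neighborly polytope}, that is, one in which every set of at most $r$ vertices is the vertex set of a face. With these substitutions, and with the convex hull in place of the cone in part (4), Theorem~\ref{main} holds for $\overline{G[v]}\subset\PP(V)$. For a torus we obtain the following extension of \cite[Th.~3$'$]{Ch}.

\begin{corollary}
For $X=\overline{T(1:\ldots:1)}\subset\PP^{n-1}$ and $1\le r<n$, the following conditions are equivalent:

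\noindent (1) $X$ satisfies \SP{r};

\noindent (2) every linear projection of $\PP^{n-1}$ onto $\PP^r$ maps the part of $X$ outside its center onto $\PP^r$;

\noindent (3) $\chi_1,\dots,\chi_n$ are the distinct vertices of an $r$-neighborly polytope.

\noindent If $r\ge2$, they are also equivalent to \WSP{r}.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{toric} to the cone over $X$.
\end{proof}

\end{document}
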